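\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tW}{\widetilde W}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\detd}{\operatorname{det}_{d+1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title[The chiral limit of Dirac determinants]{The chiral limit of Dirac determinants for gauge fields of critical decay}
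\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the small mass asymptotics of the regularized determinant of the Euclidean Dirac operator on $\R^d$, $d\geq2$, for gauge potentials with a transversal tail that is homogeneous of degree $-1$. The potential may be large and non-abelian, and no symmetry or spectral assumption is made. We show that the modulus of the determinant is
$$
(C+o(1))\,m^{\kappa}|\log m|^{\ell}\qquad\text{as } m\to0^+,\qquad C>0.
$$
The exponent $\kappa$ is the sum of the vacuum energy of a Dirac operator on the sphere at infinity, the number of zero modes, and a fractional count of the zero energy resonances. We compute $\kappa$ and $\ell$ for the $O(2)\times O(3)$ symmetric fields of four dimensional quantum electrodynamics. As a consequence, Fry's conjecture that $\kappa$ equals the chiral anomaly fails for every such field with non-zero anomaly. We also find the exponent in two dimensions for every value of the flux.
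\end{abstract}

\maketitle

\section{Introduction}

We study the Euclidean Dirac operator in an external gauge field on $\R^d$, $d\geq 2$:
$$
D_A=D_0+V,\qquad D_0=-i\gamma\cdot\nabla,\qquad V=-\gamma\cdot A(x).
$$
The $\gamma_j$ are Hermitian matrices of size $2^{\lfloor d/2\rfloor}$ with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$. The components of $A$ are $C^1$ functions whose values are Hermitian matrices on a finite dimensional internal space. We assume throughout that there are $0<\delta\leq1$ and a potential $a$, continuous and homogeneous of degree $-1$ on $\R^d\setminus\{0\}$, such that
\begin{equation}\label{eq:hyp}
x\cdot a(x)=0,\qquad |A-a|+|x\cdot\nabla(A-a)|\les |x|^{-1-\delta}\quad\text{for }|x|\geq1 .
\end{equation}
This decay is critical for scaling. It is the decay of a planar field with non-zero flux, of an instanton in the regular gauge, and of the abelian fields on $\R^4$ with non-zero chiral anomaly discussed below.

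Let $\fS_p$ denote the Schatten classes. For $X\in\fS_{d+1}$ with eigenvalues $x_j$, set
$$
\detd(1+X)=\prod_j(1+x_j)\exp\Big(\sum_{k=1}^d\frac{(-x_j)^k}{k}\Big),
$$
see \cite[Chapter 9]{Simon}. For $m>0$ we have $(D_0-im)^{-1}V\in \fS_{d+1}$, see \cite{SS}. Our subject is the function
\begin{equation}\label{eq:Delta}
\Delta(m)=\detd\big(1+(D_0-im)^{-1}V\big).
\end{equation}
The renormalized one-loop effective action of a fermion of mass $m$ is $\log\Delta(m)$ plus explicit Feynman integrals of orders at most $d$ in $A$. Thus $\Delta$ contains everything in the fermion determinant that is non-perturbative. It has no zeros, since $D_A$ is self-adjoint. In even dimensions it is real, by conjugation with the chirality matrix, and hence positive by continuity in the coupling. The problem of the \emph{chiral limit} is to describe $\Delta(m)$ as $m\to0^+$.

We use the following notation. We write $f\les g$ if $f\leq Cg$ with $C$ independent of $m$, and we set $\la x\ra=(1+|x|^2)^{1/2}$, $t_+=\max(t,0)$, $r=|x|$, $\theta=x/r$ and $\sigma=\gamma\cdot\theta$. All function spaces consist of spinor-valued functions, and inner products are linear in the second entry.

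Two quantities enter the answer. The first comes from the sphere at infinity. On $L^2(S^{d-1})$ let
$$
B_0=\frac{d-1}2-\sum_{j<k}\gamma_j\gamma_k(x_j\partial_k-x_k\partial_j),\qquad b=i\sigma\,\gamma\cdot a(\theta),\qquad B=B_0+b.
$$
The operator $B_0$ is the angular Dirac operator. It is self-adjoint on $H^1(S^{d-1})$, it anticommutes with $\sigma$, and its eigenvalues are $\pm(\frac{d-1}2+k)$, $k=0,1,\dots$. Because $\theta\cdot a=0$, the matrix $b$ is Hermitian and also anticommutes with $\sigma$. Define
\begin{equation}\label{eq:E}
\cE(a)=-\frac1{2\pi}\int_{\R}\log\big|\detd\big(1+b(B_0-i\xi)^{-1}\big)\big|\,d\xi .
\end{equation}
The integral converges absolutely. It represents the vacuum energy $-\frac12\Tr|B|$ with the terms of order at most $d$ in $a$ removed, see Lemma~\ref{lem:block}. The second quantity counts distributional solutions at zero energy:
$$
N(t)=\dim\Big\{\psi:\ D_A\psi=0,\ \int_{\R^d}|\psi|^2\la x\ra^{-t}\,dx<\infty\Big\},\qquad 0\leq t\leq 1.
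$$
This is a finite step function. We say that zero is \emph{regular} if $N(1)=0$. A solution counted by $N(1)$ that is not in $L^2(\R^d)$ is a \emph{resonance}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and assume \eqref{eq:hyp}. There is a constant $C>0$ such that, as $m\to0^+$,
$$
|\Delta(m)|=(C+o(1))\,m^{\kappa}|\log m|^{\ell},\qquad \kappa=\cE(a)+\int_0^1N(t)\,dt,\qquad \ell=N(0^+)-N(0).
$$
In terms of the basis of solutions given by Lemma~\ref{lem:basis}:
\begin{enumerate}[i)]
\item If zero is regular, then $\kappa=\cE(a)$ and $\ell=0$, and the error $o(1)$ is $O(m^\eta)$ for some $\eta>0$.
\item Each eigenfunction contributes a factor $m$.
\item Each resonance of size $|x|^{-\frac{d-1}2-\mu}$ contributes a factor $m^{2\mu}$ if $0<\mu<\frac12$, and a factor $m|\log m|$ if $\mu=\frac12$. The number $\mu$ is an eigenvalue of $B$.
\end{enumerate}
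\end{theorem}

The operator $B$ is allowed to have a kernel. If $a=0$ and $d\geq3$ there are no resonances, and the theorem gives $|\Delta(m)|\sim Cm^{\dim\ker D_A}$. This is the rule of one power of the mass per zero mode, familiar from 't~Hooft's instanton computation \cite{tH}; see \cite{DHLM} for the full mass dependence in that background.

Fry proposed a different law for abelian fields with a critical tail in $d=4$, namely that the leading singularity is fixed by the chiral anomaly $-\frac1{16\pi^2}\int{}^*\!F_{jk}F_{jk}\,dx$, where $F$ is the field strength \cite{F00b,F07,F10}. The conjecture has been formulated and tested on Adler's $O(2)\times O(3)$ symmetric fields \cite{Adler}. In suitable orthogonal coordinates these are
\begin{equation}\label{eq:Adler}
A(x)=p(r)\,(-x_2,x_1,-x_4,x_3),\qquad |r^2p-\nu|+r|(r^2p)'|\les r^{-\delta}\quad\text{for } r\geq 1,
\end{equation}
with $p\in C^1[0,\infty)$ and $\nu>0$. Their anomaly is $\nu^2/2$, and the conjecture reads
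\begin{equation}\label{eq:Fry}
\log\Delta(m)=\Big(\frac{\nu^2}2+o(1)\Big)\log m .
\end{equation}
A derivation of \eqref{eq:Fry} is put forward in \cite{F10} for profiles with $p=\nu/r^2$ at large $r$, together with the suggestion that the law holds in general. Ahmadiniaz, Huet, Raya and Schubert \cite{AHRS} reported perturbative and numerical support for it when $p=1/(1+r^2)$. Theorem~\ref{thm:main} decides the question.

\begin{theorem}\label{thm:4d}
Let $d=4$ and let $A$ be given by \eqref{eq:Adler}. Then $\Delta(m)=(C+o(1))m^{\kappa(\nu)}|\log m|^\ell$ with $C>0$. Here $\ell=\nu-1$ if $\nu$ is an integer and $\ell=0$ otherwise. With $I_n=\{-n+2,-n+4,\dots,n-2\}$,
\begin{align}
\kappa(\nu)&=-2\sum_{n\geq2}s_n(\nu)-2\sum_{n\geq1}n(\nu-n-1)_+,\label{eq:kappa}\\
s_n(\nu)&=n\sum_{k\in I_n}\sqrt{n^2-2k\nu+\nu^2}-n^2(n-1)-\frac{\nu^2}3\Big(n-\frac1n\Big)+\frac{\nu^4}3\Big(\frac1{n^3}-\frac1{n^5}\Big).\nonumber
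\end{align}
\begin{enumerate}[i)]
\item For every $\nu>0$ we have $\kappa(\nu)<\nu^2/2$, so \eqref{eq:Fry} is false.
\item As $\nu\to0$, $\kappa(\nu)=\frac23\big(\zeta(5)-7\zeta(7)+6\zeta(9)\big)\nu^6+O(\nu^8)$. The coefficient is $-0.0063\ldots$
\item As $\nu\to\infty$, $\kappa(\nu)=\big(\frac1{30}-\frac23(\zeta(3)-\zeta(5))\big)\nu^4+O(\nu^3)$. The coefficient is $-0.0767\ldots$
\item $\kappa(1)<0$.
\end{enumerate}
\end{theorem}

Thus the determinant tends to infinity for small $\nu$, for large $\nu$, and for the field of \cite{AHRS}, whereas \eqref{eq:Fry} would make it vanish. The theorem contradicts the conclusion of \cite{F10}, which rests on the claim that the chirality without zero modes contributes no multiple of $\log m$. In \cite{F07,AHRS} the conjecture is also stated with the fourth order Feynman integral added to $\log\Delta$. Along a ray of potentials this could only change $\kappa(\nu)$ by a multiple of $\nu^4$, so that version fails as well, by ii).

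The conjecture was motivated by two dimensions, where we obtain the following.

\begin{theorem}\label{thm:2d}
Let $d=2$, let $A$ be scalar, and let $a=\Phi\,(-x_2,x_1)/|x|^2$ with $\Phi\geq0$. Write $\{\Phi\}=\Phi-\lfloor\Phi\rfloor$. Then, with $C>0$,
$$
\Delta(m)=(C+o(1))\,m^{\lfloor\Phi\rfloor+\{\Phi\}^2-\Phi^2}|\log m|^\ell,
$$
where $\ell=1$ if $\Phi$ is a positive integer and $\ell=0$ otherwise.
\end{theorem}

This applies, in the Coulomb gauge, to every smooth compactly supported magnetic field $F$ of flux $2\pi\Phi$. The second order term of the effective action is then
$$
-\frac1{(2\pi)^3}\int_{\R^2}|\widehat F(\xi)|^2\int_0^1\frac{z(1-z)\,dz}{z(1-z)|\xi|^2+m^2}\,d\xi=\Phi^2\log m+O(1).
$$
The full determinant therefore has exponent $\lfloor\Phi\rfloor+\{\Phi\}^2$. This agrees with the anomaly $\Phi$, which is the value given in \cite{F00a}, only when $\Phi$ is an integer.

To our knowledge the chiral limit had not previously been determined for general potentials with a critical tail, in any dimension. For planar fields of zero flux see \cite{F01}. Determinants of planar Dirac operators with point fluxes are studied by Bauerschmidt, Mason and Webb \cite{BMW}. Carey et al.\ \cite{Carey} analyze massless Dirac operators at zero energy for short-range potentials, and Kova\v r\'ik \cite{Kov} expands the planar magnetic resolvent at arbitrary flux.

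Each of the two terms in $\kappa$ has a precedent. Resonances are counted with fractional weights in the jump of the spectral shift function for second order operators, see Carron \cite{Carron} and Jia, Nicoleau and Wang \cite{JNW}. A vacuum energy multiplies the length of a stretched neck in the asymptotics of zeta determinants \cite{MM}, and it gives the scaling dimension of monopole operators in physics \cite{BKW}.

Our proof takes place on the cylinder $s=\log r$, where the mass becomes an absorbing wall near $s=\log(1/m)$. Varying $m$ is the same as translating the potential. The logarithmic derivative of the determinant is therefore a trace localized near $s=0$, and its limit involves only the resolvent at zero energy. The limit does not change if the wall is replaced by a small constant absorption, and for constant absorption the trace can be computed exactly. Obstructions at zero energy are split off as a finite determinant by the method of Jensen and Nenciu \cite{JN}.

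Section~\ref{sec:res} contains the reduction to the cylinder and the resolvent estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:reg} when zero is regular, and in Section~\ref{sec:nonreg} in general. The description of zero energy solutions used along the way is established in Section~\ref{sec:class}. Theorems~\ref{thm:4d} and \ref{thm:2d} are proved in Section~\ref{sec:ab}.

\section{Resolvent Estimates}\label{sec:res}

Write $x=e^s\theta$. From now on $L^2$ and $H^1$ refer to the cylinder $\R\times S^{d-1}$, and
$$
L^2_\alpha=e^{-\alpha|s|}L^2,\qquad H^1_\alpha=e^{-\alpha|s|}H^1 .
$$
Fix a smooth non-decreasing function $\chi_+(s)$ that equals $0$ for $s\leq-1$ and $1$ for $s\geq0$, and let $\chi_-=1-\chi_+$. The map $(U\psi)(s,\theta)=e^{ds/2}\psi(e^s\theta)$ is unitary. The polar formula $\gamma\cdot\nabla=\sigma\big(\partial_r+r^{-1}(\frac{d-1}2-B_0)\big)$ gives, on $C_c^\infty$,
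\begin{equation}\label{eq:cyl}
Ur^{\frac12}(D_A-im)r^{\frac12}U^{-1}=\cD-ime^s,\qquad \cD=\cD_0+W,\qquad \cD_0=-i\sigma(\partial_s-B_0),
\end{equation}
where $W=e^sV(e^s\theta)$. Let $W_\infty=-\gamma\cdot a(\theta)=i\sigma b$ and $\cD_\infty=\cD_0+W_\infty=-i\sigma(\partial_s-B)$. The operators $\cD_0,\cD,\cD_\infty$ are self-adjoint on $H^1$, with $C_c^\infty$ as a core. By \eqref{eq:hyp},
\begin{equation}\label{eq:W}
|\chi_-W|+|\chi_+(W-W_\infty)|+|\partial_sW|\les e^{-\delta|s|}.
\end{equation}

We treat two kinds of absorption together. For $0\leq m<1$, the letter $q$ denotes either of the functions
$$
q(s)=me^s\qquad\text{or}\qquad q(s)=m .
$$
Operators containing $\pm iq$ have domain $\{u\in H^1:qu\in L^2\}$. Let $P$ be the orthogonal projection onto $\ker B$, acting in the variable $\theta$. It commutes with $\sigma$.

\begin{lemma}\label{lem:free}
The inverse $\cR_0(q)=(\cD_0-iq)^{-1}$ exists. There is $\eps_0>0$ such that, for $-\eps_0\leq\beta\leq\alpha\leq\eps_0$,
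\begin{align}
\|\cR_0(q)f\|_{H^1_\alpha}+\|q\cR_0(q)f\|_{L^2_\alpha}&\les\|f\|_{L^2_\alpha},\label{eq:free1}\\
\|(\cR_0(q)-\cR_0(0))f\|_{H^1_\beta}&\les m^{\alpha-\beta}\|f\|_{L^2_\alpha}.\label{eq:free2}
\end{align}
The same statements hold for $\cD_\infty-iq$ restricted to $(1-P)L^2$.
\end{lemma}

\begin{proof}
It suffices to prove the last assertion, since $P=0$ when $a=0$. Let $Pu=0$ and $f=(\cD_\infty\mp iq)u$. As $\cD_\infty^2=-\partial_s^2+B^2$, we have
$$
\|f\|^2=\|\partial_su\|^2+\|Bu\|^2+\|qu\|^2\mp\la u,\sigma q'u\ra .
$$
Since $|q'|\leq q$, the modulus of the last term is at most $\la u,qu\ra=|\im\la u,f\ra|\leq\|u\|\|f\|$. Also $\|u\|\les\|Bu\|$. Hence $\|u\|_{H^1}+\|qu\|\les\|f\|$, and $\cD_\infty-iq$ is injective with closed range.

A function $u\in(1-P)L^2$ orthogonal to the range solves $(\cD_\infty+iq)u=0$ weakly. For $\chi\in C_c^\infty(\R)$ it follows that $\chi(s/R)u\in H^1$, and the estimate gives $\|\chi(s/R)u\|\les R^{-1}\|u\|$. Thus $u=0$. This proves invertibility and \eqref{eq:free1} for $\alpha=0$.

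Conjugation by $e^{\alpha\min(|s|,R)}$ changes $\cD_\infty$ by an operator of norm at most $|\alpha|$. A Neumann series, followed by $R\to\infty$, gives \eqref{eq:free1} for small $|\alpha|$. Finally, \eqref{eq:free2} follows from \eqref{eq:free1}, the identity $\cR_0(q)-\cR_0(0)=i\cR_0(0)q\cR_0(q)$ and its analogue for $\cD_\infty$, and the bound
$$
q\leq(1+q)\min(q,1)\leq (1+q)\,m^{\alpha-\beta}e^{(\alpha-\beta)|s|}.
$$
\end{proof}

We decrease $\eps_0$ so that $2\eps_0<\delta$ and $B$ has no non-zero eigenvalue in $[-\eps_0,\eps_0]$.

\begin{lemma}\label{lem:schatten}
For $\beta<\alpha$ the embedding $H^1_\alpha\to L^2_\beta$ belongs to $\fS_{d+1}$. For $q=me^s$ with $m>0$ we have $W\cR_0(q)\in\fS_{d+1}$ and
\begin{equation}\label{eq:Deltacyl}
\Delta(m)=\detd(1+W\cR_0(q)).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_j=[j,j+1]\times S^{d-1}$, and give $H^1(Z_j)$ the norm $(\|u\|_{H^1}^2+\lambda^2\|u\|^2)^{1/2}$. By Weyl's law, the $k$-th singular value of its embedding into $L^2(Z_j)$ is $\les(k^{1/d}+\lambda)^{-1}$. The $\fS_{d+1}$ norm of this embedding is therefore $\les(1+\lambda)^{-1/(d+1)}$. Taking $\lambda=0$ and summing against $e^{-(\alpha-\beta)|j|}$ proves the first claim. Taking $\lambda=me^j$ and using \eqref{eq:W} and \eqref{eq:free1}, we get
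$$
\|W\cR_0(q)\|_{\fS_{d+1}}\les\sum_{j\in\mathbb Z}\min(1,e^{\delta j})(1+me^j)^{-\frac1{d+1}}<\infty .
$$

By Kato's inequality, $r^{-1/2}$ maps $H^{1/2}(\R^d)$ to $L^2(\R^d)$. Hence $Ur^{-1/2}(D_0-im)^{-1}r^{-1/2}U^{-1}$ is bounded. By \eqref{eq:cyl} it inverts $\cD_0-iq$ on a core, so it equals $\cR_0(q)$. The two products of the bounded operators $(D_0-im)^{-1}r^{-1/2}$ and $r^{1/2}V$ are thus $(D_0-im)^{-1}V$ and $U^{-1}W\cR_0(q)U$. They have the same non-zero eigenvalues with the same algebraic multiplicities, which gives \eqref{eq:Deltacyl}.
\end{proof}

On the range of $P$ the equation $(\cD_\infty-iq)u=f$ can be solved explicitly. With $P_\pm=\frac12(1\pm\sigma)P$, define
\begin{multline}\label{eq:Rinf}
\cR_\infty(q)f(s)=\big[(\cD_\infty-iq)^{-1}(1-P)f\big](s)\\
+i\int_{-\infty}^se^{-\int_t^sq}\,P_+f(t)\,dt+i\int_s^\infty e^{-\int_s^tq}\,P_-f(t)\,dt .
\end{multline}

\begin{lemma}\label{lem:Rinf}
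Let $0<\eps\leq\eps_0$. As maps from $L^2_\eps$ to $L^2_{-\eps}$, the operator $\cR_\infty(0)$ is compact and $\cR_\infty(q)-\cR_\infty(0)=O(m^{\eps/2})$. The same holds for $\cR_0$. For $f\in L^2_\eps$, the function $\cR_\infty(q)f$ solves $(\cD_\infty-iq)u=f$, and any solution in the domain of $\cD_\infty-iq$ coincides with it.
\end{lemma}

\begin{proof}
The part on $(1-P)L^2$, and $\cR_0$, are covered by Lemmas~\ref{lem:free} and \ref{lem:schatten}. The two integral kernels in \eqref{eq:Rinf} are bounded and act in a finite dimensional space, so they are Hilbert--Schmidt from $L^2_\eps$ to $L^2_{-\eps}$. They differ from their values at $q=0$ by at most
$$
\min\big(1,2me^{\max(|s|,|t|)}\big)\les m^{\eps/2}e^{\eps(|s|+|t|)/2}.
$$
The equation is checked by differentiation. If $u$ is a solution in the domain, then $P_\pm(u-\cR_\infty(q)f)$ is a constant vector times $e^{\mp\int_0^sq}$. It tends to zero as $s\to\mp\infty$, so it vanishes.
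\end{proof}

\begin{defin}
Let $\cK$ be the kernel of $\cD$ in $L^2$, let $\Pi$ be the orthogonal projection onto $\cK$, and let $\tW=W+\Pi$. For $m>0$ set $\cR(q)=(\cD+\Pi-iq)^{-1}$.
\end{defin}

In Section~\ref{sec:class} we show, using only Lemmas~\ref{lem:free} and \ref{lem:schatten}, that $\cK$ is a subspace of $H^1_{\eps_0}$ of finite dimension $N(1)$. In particular $\Pi$ maps $L^2_{-\eps_0}$ to $L^2_{\eps_0}$, and $\Pi=0$ exactly when zero is regular.

For constant $q$ the inverse $\cR(q)$ exists by self-adjointness. For $q=me^s$, the operator $\cD+\Pi-iq=(1+\tW\cR_0(q))(\cD_0-iq)$ is injective because $q>0$. It is then invertible because $\tW\cR_0(q)$ is compact. In both cases
\begin{equation}\label{eq:inv}
(1+\tW\cR_0(q))^{-1}=1-\tW\cR(q).
\end{equation}

\begin{prop}\label{prop:lap}
Let $0<\eps\leq\eps_0$. There is a bounded operator $\cR(0):L^2_\eps\to L^2_{-\eps}$, the same for both choices of $q$, such that for small $m>0$
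$$
\|\cR(q)-\cR(0)\|_{L^2_\eps\to L^2_{-\eps}}\les m^{\eps/2}.
$$
\end{prop}

\begin{proof}
By \eqref{eq:W}, the operators
$$
E_-=-i\sigma\chi_-'-\chi_-\tW,\qquad E_+=-i\sigma\chi_+'-\chi_+(\tW-W_\infty)
$$
map $L^2_{-\eps}$ to $L^2_\eps$. If $f=(\cD+\Pi-iq)u$, then
\begin{equation}\label{eq:split}
(\cD_0-iq)\chi_-u=\chi_-f+E_-u,\qquad(\cD_\infty-iq)\chi_+u=\chi_+f+E_+u .
\end{equation}
Define $\cM(q):L^2_{-\eps}\to L^2_{-\eps}\oplus L^2_{-\eps}$ by
$$
\cM(q)u=\big(\chi_-u-\cR_0(q)E_-u,\ \chi_+u-\cR_\infty(q)E_+u\big).
$$
By Lemma~\ref{lem:Rinf}, $\cM(q)=\cM(0)+O(m^{\eps/2})$, and for $f\in L^2_\eps$
\begin{equation}\label{eq:MR}
\cM(q)\cR(q)f=\big(\cR_0(q)\chi_-f,\ \cR_\infty(q)\chi_+f\big).
\end{equation}

We claim that $\cM(0)$ is injective. Suppose $\cM(0)u=0$. Applying $\cD_0$ and $\cD_\infty$ to the two components and comparing with \eqref{eq:split}, we find $(\cD+\Pi)u=0$. By \eqref{eq:Rinf}, $u-\chi_+\phi\in H^1$, where $\phi=i\int_\R P_+E_+u\,ds$ satisfies $\sigma\phi=\phi$. The operators $i\sigma B_0$, $W$ and $\Pi$ are symmetric, so
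$$
0=\lim_{R\to\infty}\im\int_{-\infty}^R\la u,(\cD+\Pi)u\ra_{L^2(S^{d-1})}\,ds=-\tfrac12\la\phi,\sigma\phi\ra=-\tfrac12\|\phi\|^2 .
$$
Thus $u\in H^1$. Then $\cD u$ and $\Pi u$ are orthogonal, so both vanish and $u=0$.

The map $u\mapsto(\chi_-u,\chi_+u)$ is bounded below, and $\cM(0)$ is an injective compact perturbation of it. Hence $\cM(0)$ is bounded below. For small $m$ the left inverse $(\cM(q)^*\cM(q))^{-1}\cM(q)^*$ therefore exists, and it differs from its value at $q=0$ by $O(m^{\eps/2})$. Applying it to \eqref{eq:MR} and using Lemma~\ref{lem:Rinf} completes the proof.
\end{proof}

\section{The Determinant When Zero Is Regular}\label{sec:reg}

In this section we analyze
$$
\tD(m)=\detd\big(1+\tW\cR_0(me^s)\big).
$$
When zero is regular this is $\Delta(m)$, and the next proposition is part i) of Theorem~\ref{thm:main}. We keep the term $\Pi$, since the same result is needed in the next section.

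\begin{prop}\label{prop:reg}
The integral \eqref{eq:E} converges absolutely, and there are $C,\eta>0$ such that $|\tD(m)|=Cm^{\cE(a)}(1+O(m^\eta))$.
\end{prop}

Let $T_hu(s)=u(s+h)$ and $\tW_h=T_h\tW T_{-h}$. This family is strongly $C^1$, with derivative $T_h\tW'T_{-h}$, where $\tW'=\partial_sW+[\partial_s,\Pi]$. By \eqref{eq:W} and the inclusion $\cK\subset H^1_{\eps_0}$,
$$
\tW'=wZw,\qquad w=e^{-\eps_0|s|},\qquad Z\text{ bounded on }L^2 .
$$
The operator $\tW$ is bounded on $L^2_\alpha$ for $|\alpha|\leq\eps_0$. Lemmas~\ref{lem:free} and \ref{lem:schatten} show that, for $-\eps_0\leq\beta<\alpha\leq\eps_0$,
\begin{equation}\label{eq:chain}
\|\cR_0(q)\|_{\fS_{d+1}(L^2_\alpha,L^2_\beta)}\les1,\qquad\|\cR_0(q)-\cR_0(0)\|_{\fS_{d+1}(L^2_\alpha,L^2_\beta)}\les m^{(\alpha-\beta)/2}.
\end{equation}
A single weight $w$ can be shared among any number of factors $\cR_0(q)$. By H\"older's inequality, a product containing $\tW'$, some factors $\tW$, and at least $d+1$ factors $\cR_0(q)$ is therefore trace class. For $m>0$ we may define
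$$
\Theta(q)=\Tr\Big[\tW'\cR_0(q)\big(-\tW\cR_0(q)\big)^d\big(1+\tW\cR_0(q)\big)^{-1}\Big].
$$
The proposition follows from three lemmas on this trace.

\begin{lemma}\label{lem:deriv}
For $0<m<1$ we have $m\,\tD'(m)/\tD(m)=-\Theta(me^s)$.
\end{lemma}

\begin{proof}
Let $q=me^s$. Since $T_h\cR_0(q)T_{-h}=\cR_0(e^hq)$, we have $\tD(me^h)=\detd(1+\tW_{-h}\cR_0(q))$. The family $\tW_h\cR_0(q)$ is $C^1$ in $\fS_{d+1}$, because $T_h\tW'T_{-h}w^{-1}$ is strongly continuous and $w\cR_0(q)\in\fS_{d+1}$. The claim follows from the formula
\begin{equation}\label{eq:dlog}
\partial\log\detd(1+X)=\Tr\big[(\partial X)(-X)^d(1+X)^{-1}\big].
\end{equation}
\end{proof}

\begin{lemma}\label{lem:limit}
There are $\Theta_0\in\mathbb C$ and $\eta>0$ such that $\Theta(q)=\Theta_0+O(m^\eta)$ as $m\to0^+$, for both choices of $q$.
\end{lemma}

\begin{proof}
By \eqref{eq:inv} and cyclicity of the trace,
$$
\Theta(q)=\Tr\Big[Zw\,\cR_0(q)\big(-\tW\cR_0(q)\big)^d\big(1-\tW\cR(q)\big)w\Big].
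$$
Let $\eps=\eps_0/(d+2)$. By Proposition~\ref{prop:lap}, $(1-\tW\cR(q))w$ converges in norm as a map from $L^2$ to $L^2_{-\eps}$. Regard the $j$-th factor $\cR_0(q)$ from the right as a map from $L^2_{-j\eps}$ to $L^2_{-(j+1)\eps}$. By \eqref{eq:chain}, each of these $d+1$ factors converges in $\fS_{d+1}$. All the errors are $O(m^{\eps/2})$, and none of the limits depends on the choice of $q$.
\end{proof}

For constant $q=m$, the operator $W_\infty\cR_0(m)$ is a Fourier multiplier in $s$. Its symbol is the operator
$$
\widehat X_m(\xi)=W_\infty(\sigma\xi+i\sigma B_0-im)^{-1}
$$
on $L^2(S^{d-1})$. For real $\lambda$, the self-adjoint operator $\sigma\xi+i\sigma B_0+\lambda W_\infty$ has square $\xi^2+(B_0+\lambda b)^2$. Moreover $B_0$ has $O(R^{d-1})$ eigenvalues in $[-R,R]$. Hence
\begin{equation}\label{eq:symbol}
\|\widehat X_m(\xi)\|_{\fS_{d+1}}^{d+1}\les\la\xi\ra^{-2},\qquad\big\|(1+\lambda\widehat X_m(\xi))^{-1}\big\|\les1+\frac{|\lambda|}{|\xi|+m}.
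\end{equation}
The next lemma is an exact counterpart of the leading term in Szeg\H o's limit theorem.

\begin{lemma}\label{lem:szego}
For constant $q=m>0$,
$$
\re\Theta(m)=\frac1{2\pi}\int_\R\log\big|\detd(1+\widehat X_m(\xi))\big|\,d\xi .
$$
\end{lemma}

\begin{proof}
Let $X=\tW\cR_0(m)$ and $X'=\tW'\cR_0(m)$. We first show that
\begin{equation}\label{eq:moment}
k\Tr(X'X^{k-1})=\frac1{2\pi}\int_\R\Tr\widehat X_m(\xi)^k\,d\xi,\qquad k\geq d+1 .
\end{equation}
Since $\cR_0(m)$ commutes with translations,
$$
T_1X^kT_{-1}-X^k=\sum_{j=0}^{k-1}\int_0^1T_hX^jX'X^{k-1-j}T_{-h}\,dh .
$$
Each integrand is trace class, and its trace is $\Tr(X'X^{k-1})$ by Lidskii's theorem. Let $\mathbf 1_j$ be the indicator function of $j\leq s<j+1$, and set
$$
z_j=\Tr(\mathbf 1_jX^k\mathbf 1_j)=\Tr\big(\mathbf 1_0(\tW_j\cR_0(m))^k\mathbf 1_0\big).
$$
Computing the trace of $T_1X^kT_{-1}-X^k$ block by block, we obtain
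$$
k\Tr(X'X^{k-1})=\sum_{j\in\mathbb Z}(z_{j+1}-z_j).
$$

The operators $\tW_j$ are bounded on $L^2_\alpha$ for $|\alpha|\leq\eps_0$, uniformly in $j$. For the translates of $\Pi$ this follows from $\big||s|-|t|\big|\leq|s+j|+|t+j|$. On these spaces $\tW_j$ converges strongly to $W_\infty$ as $j\to\infty$, and to $0$ as $j\to-\infty$. By \eqref{eq:chain}, $\tW_j\cR_0(m)$ then converges in $\fS_{d+1}(L^2_\alpha,L^2_\beta)$ whenever $\beta<\alpha$. It follows that $z_j\to0$ as $j\to-\infty$, while $z_j\to\Tr(\mathbf 1_0(W_\infty\cR_0(m))^k\mathbf 1_0)$ as $j\to\infty$. The last trace is the right side of \eqref{eq:moment}, because $\widehat X_m^k\in L^1(\R;\fS_1)$ by \eqref{eq:symbol}. This proves \eqref{eq:moment}.

Summing power series, we obtain for small real $\lambda$
$$
\Tr\big[\lambda X'(-\lambda X)^d(1+\lambda X)^{-1}\big]=\frac1{2\pi}\int_0^\lambda\!\!\int_\R\Tr\big[\widehat X_m(-t\widehat X_m)^d(1+t\widehat X_m)^{-1}\big]\,d\xi\,dt .
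$$
The left side is real analytic on all of $\R$, since $\cD_0+\lambda\tW$ is self-adjoint and so $1+\lambda X$ is invertible. The right side is real analytic by \eqref{eq:symbol}. The identity therefore holds at $\lambda=1$. Taking real parts and using \eqref{eq:dlog} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
We let $m\to0$ in Lemma~\ref{lem:szego}. By \eqref{eq:symbol} and Weyl's inequality, the eigenvalues $x$ of $\widehat X_m(\xi)$ with $|x|\leq\frac12$ contribute $O(\la\xi\ra^{-2})$ to the integrand. The remaining eigenvalues are bounded in number and in size, occur only for bounded $\xi$, and satisfy $|1+x|\gtrsim\min(1,|\xi|)$. This gives an integrable majorant, uniform in $0\leq m<1$.

For $\xi\neq0$ the integrand converges to its value at $m=0$. Also $\widehat X_0(\xi)=\sigma\, b(B_0-i\xi)^{-1}\sigma$. Dominated convergence and Lemma~\ref{lem:limit} give $\re\Theta_0=-\cE(a)$. By Lemmas~\ref{lem:deriv} and \ref{lem:limit},
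$$
m\,\partial_m\log|\tD(m)|=\cE(a)+O(m^\eta),
$$
and the proposition follows by integration.
\end{proof}

\section{The Determinant When Zero Is Not Regular}\label{sec:nonreg}

Throughout this section $q=me^s$ and $\Pi\neq0$. Following Jensen and Nenciu \cite{JN}, we introduce the operator
$$
\cB(m)=\Pi-\Pi\cR(q)\Pi
$$
on the finite dimensional space $\cK$.

\begin{lemma}\label{lem:factor}
There is a constant $c\neq0$ such that $\Delta(m)=(c+o(1))\,\tD(m)\det\cB(m)$.
\end{lemma}

\begin{proof}
Let $X=W\cR_0(q)$ and $\widetilde X=\tW\cR_0(q)$. Then $1+X=(1-\Pi\cR(q))(1+\widetilde X)$, and hence
$$
\detd(1+X)=\det(1-\Pi\cR(q))\,\detd(1+\widetilde X)\exp\Big(\sum_{k=1}^d\frac{(-1)^k}k\Tr(X^k-\widetilde X^k)\Big).
$$
Indeed, with the factor $1-\Pi\cR(q)$ held fixed, this is immediate for $\widetilde X$ of finite rank, and it extends to $\fS_{d+1}$ by continuity. The first determinant on the right equals $\det\cB(m)$. Furthermore,
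$$
\Tr(X^k-\widetilde X^k)=-\sum_{j=0}^{k-1}\Tr\big(\Pi\cR_0(q)\widetilde X^{k-1-j}X^j\Pi\big).
$$
This has a limit as $m\to0$, since $\cR_0(q)\to\cR_0(0)$ strongly on $L^2$ by Lemma~\ref{lem:free}.
\end{proof}

Lemma~\ref{lem:basis} below provides a basis of $\cK$ of the form
\begin{equation}\label{eq:basis}
u_j=\chi_+e^{-\mu_js}\phi_j+y_j,\qquad 0<\mu_j\leq\tfrac12,\qquad B\phi_j=-\mu_j\phi_j,\qquad e^{(\mu_j+\eps/2)s}y_j\in L^2_\eps,
\end{equation}
for all sufficiently small $\eps>0$. We fix such an $\eps<\min(\eps_0,\min_j\mu_j)$. The basis elements are of two types. For the \emph{resonances}, the vectors $\phi_j$ are orthonormal. For the \emph{eigenfunctions}, $\phi_j=0$, $\mu_j=\frac12$ and $\la u_i,e^su_j\ra=\delta_{ij}$.

The tail of a resonance must be corrected where $q\gtrsim1$. For $0<\mu\leq\frac12$ define, in terms of the modified Bessel functions,
$$
f_\mu(q)=\frac{2^{\frac12-\mu}}{\Gamma(\mu+\frac12)}q^{\mu+\frac12}K_{\mu+\frac12}(q),\qquad g_\mu(q)=\frac{2^{\frac12-\mu}}{\Gamma(\mu+\frac12)}q^{\mu+\frac12}K_{\mu-\frac12}(q).
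$$
These functions decay exponentially at infinity. The standard identities and expansions \cite[Section 9.6]{AS} give
\begin{equation}\label{eq:bessel}
f_\mu'=-g_\mu,\qquad(q^{-2\mu}g_\mu)'=-q^{-2\mu}f_\mu,\qquad f_\mu(0)=1,
\end{equation}
and, as $q\to0$,
\begin{equation}\label{eq:gasymp}
g_\mu(q)\sim\frac{\Gamma(\frac12-\mu)}{\Gamma(\frac12+\mu)}\Big(\frac q2\Big)^{2\mu}\quad(\mu<\tfrac12),\qquad g_{\frac12}(q)\sim q|\log q| .
\end{equation}
Set $t_j=g_{\mu_j}(m)$ for a resonance and $t_j=m$ for an eigenfunction. In either case $t_j\gtrsim m^{2\mu_j}$ for small $m$.

\begin{prop}\label{prop:B}
As $m\to0^+$,
$$
|\det\cB(m)|=\frac{1+o(1)}{\det[\la u_i,u_j\ra]}\prod_jt_j .
$$
\end{prop}

On the resonances, the leading part of $\cB(m)$ turns out to be a Gram matrix of the coefficients at infinity. For short-range Dirac operators in four dimensions this structure appears in Green, Lane and Lyons \cite[Section 4]{GLL}. Here several fractional powers of $m$ occur together. We handle them by constructing approximate solutions, each accurate on its own scale $\sqrt{t_j}$.

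Since $B\sigma\phi_j=\mu_j\sigma\phi_j$, it follows from \eqref{eq:bessel} that
$$
k_j^\pm=e^{-\mu_js}\big(f_{\mu_j}(q)\phi_j\pm g_{\mu_j}(q)\sigma\phi_j\big)\qquad\text{solves}\qquad(\cD_\infty\mp iq)k_j^\pm=0 .
$$
Let $\omega(s)=\chi_-(s+\log m)$, and set
$$
v_j^\pm=\chi_+k_j^\pm+\omega y_j,\qquad h_j^\pm=(\cD\mp iq)v_j^\pm .
$$
The functions $v_j^\pm$ lie in the domain of $\cD\mp iq$.

\begin{lemma}\label{lem:quasi}
We have $\|v_j^\pm-u_j\|_{L^2_{-\eps}}+\|h_j^\pm\|_{L^2_\eps}\les m^{\mu_j+\eps/2}=o(\sqrt{t_j})$.
\end{lemma}

\begin{proof}
Drop the index $j$, and let $E=-i\sigma\chi_+'+\chi_+(W-W_\infty)$. The equation $\cD u=0$ says that $\cD y=-Ee^{-\mu s}\phi$. Therefore
\begin{align*}
v^\pm-u&=\chi_+(k^\pm-e^{-\mu s}\phi)-(1-\omega)y,\\
h^\pm&=E(k^\pm-\omega e^{-\mu s}\phi)-i(\sigma\omega'\pm q\omega)y .
\end{align*}
Let $\vartheta=\mu+\eps/2$, so that $\vartheta<2\mu\leq1$. By \eqref{eq:bessel}, \eqref{eq:gasymp} and the definition of $\omega$,
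$$
|f_\mu(q)-1|+g_\mu(q)+|1-\omega|+|\omega'|+q\omega\les q^\vartheta=m^\vartheta e^{\vartheta s}.
$$
The terms containing $y$ are then $O(m^\vartheta)$ in $L^2_\eps$, by \eqref{eq:basis}. The other two terms are supported in $s\geq-1$. Their norms in $L^2(S^{d-1})$ are $O(m^\vartheta e^{\eps s/2})$ and $O(m^\vartheta e^{(\eps/2-\delta)s})$ respectively. As $2\eps<\delta$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:gram}
We have $\la u_i,qv_j^+\ra=t_j\delta_{ij}+o(\sqrt{t_it_j})$.
\end{lemma}

\begin{proof}
If $u_i$ and $u_j$ are both eigenfunctions, the left side is $m\la u_i,e^s\omega u_j\ra=m(\delta_{ij}+o(1))$. Suppose that at least one of them is a resonance, and expand the inner product into four terms.

Three of these terms contain $y_i$ or $y_j$. Let $\vartheta=\min(1,\mu_i+\mu_j+\eps/2)$. We have
$$
q\omega+qf_{\mu_j}(q)+qg_{\mu_j}(q)\les\min(q,1)\leq m^\vartheta e^{\vartheta s},
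$$
so these terms are $O(m^\vartheta)$ by \eqref{eq:basis} and the Cauchy--Schwarz inequality. If $\mu_i+\mu_j<1$, this is $o(m^{\mu_i+\mu_j})$. If $\mu_i=\mu_j=\frac12$, it is $O(m)$, while $\sqrt{t_it_j}\gtrsim m|\log m|^{1/2}$. In both cases it is $o(\sqrt{t_it_j})$.

The fourth term is $\la\chi_+e^{-\mu_is}\phi_i,q\chi_+k_j^+\ra$. The vectors $\phi_i$ and $\sigma\phi_j$ are orthogonal, since they belong to eigenvalues of $B$ of opposite signs. This term therefore vanishes unless $i=j$. In that case, with $\mu=\mu_j$, it equals
$$
\int_\R\chi_+^2e^{-2\mu s}qf_\mu(q)\,ds=m^{2\mu}\int_m^\infty q^{-2\mu}f_\mu(q)\,dq+O(m)=g_\mu(m)+O(m)
$$
by \eqref{eq:bessel}. Finally, $m=o(g_\mu(m))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Since $(\cD+\Pi\mp iq)v_j^\pm=\Pi v_j^\pm+h_j^\pm$, we have
$$
v_j^+=\cR(q)(\Pi v_j^++h_j^+),\qquad v_i^-=\cR(q)^*(\Pi v_i^-+h_i^-).
$$
The first identity gives $\cB(m)\Pi v_j^+=\Pi\cR(q)h_j^+$. The second gives
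$$
\cR(q)^*u_i-u_i=(v_i^--u_i)-\cR(q)^*\big(\Pi(v_i^--u_i)+h_i^-\big).
$$
By Proposition~\ref{prop:lap} and duality, $\cR(q)^*$ is uniformly bounded from $L^2_\eps$ to $L^2_{-\eps}$. Lemma~\ref{lem:quasi} then shows that $\cR(q)^*u_i-u_i$ is $o(\sqrt{t_i})$ in $L^2_{-\eps}$. Using that lemma again, together with $\cD u_i=0$ and Lemma~\ref{lem:gram}, we find
\begin{align*}
\la u_i,\cB(m)\Pi v_j^+\ra&=\la\cR(q)^*u_i,h_j^+\ra=\la u_i,h_j^+\ra+o(\sqrt{t_it_j})\\
&=-i\la u_i,qv_j^+\ra+o(\sqrt{t_it_j})=-i\sqrt{t_it_j}\,(\delta_{ij}+o(1)).
\end{align*}
The determinant of the matrix on the left is $\det\cB(m)\cdot\det[\la u_i,v_j^+\ra]$. Since $\la u_i,v_j^+\ra\to\la u_i,u_j\ra$ by Lemma~\ref{lem:quasi}, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when zero is not regular]
Lemma~\ref{lem:factor} and Propositions~\ref{prop:reg} and \ref{prop:B} give
$$
|\Delta(m)|=(C+o(1))\,m^{\cE(a)}\prod_jt_j
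$$
with $C>0$. Parts ii) and iii) now follow from \eqref{eq:gasymp}. Lemma~\ref{lem:count} converts them into the stated formulas for $\kappa$ and $\ell$.
\end{proof}

\section{Classification of Zero Energy Obstructions}\label{sec:class}

We now describe $\cK$ and relate it to solutions of $D_A\psi=0$. The starting point is a standard expansion on a cylinder, in the spirit of Agmon and Nirenberg \cite{AN}.

\begin{lemma}\label{lem:ode}
Let $u\in\cK$ satisfy $e^{\alpha s}u\in L^2$ for some $\alpha\geq0$. Let $0<\beta\leq\alpha+\delta$, where $-\beta$ is not an eigenvalue of $B$. Then, on $s\geq-1$,
$$
\chi_+u=\sum_{0<\mu<\beta}e^{-\mu s}\phi_\mu+y,\qquad B\phi_\mu=-\mu\phi_\mu,\qquad\|e^{\beta s}y\|_{L^2(s\geq-1)}\les\|e^{\alpha s}u\|,
$$
and the sum is finite.
\end{lemma}

\begin{proof}
The function $v=\chi_+u$ solves $(\partial_s-B)v=G$, where $G=\chi_+'u-i\sigma\chi_+(W-W_\infty)u$. By \eqref{eq:W}, $\|e^{\beta s}G\|\les\|e^{\alpha s}u\|$. The component of $v$ in $\ker(B-\lambda)$ is
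$$
\int_{-1}^se^{\lambda(s-t)}G_\lambda(t)\,dt\quad\text{if }\lambda<-\beta,\qquad e^{\lambda s}c_\lambda-\int_s^\infty e^{\lambda(s-t)}G_\lambda(t)\,dt\quad\text{if }\lambda>-\beta .
$$
By Young's inequality, each integral multiplied by $e^{\beta s}$ has norm at most $|\lambda+\beta|^{-1}\|e^{\beta s}G_\lambda\|$. Since $v\in L^2$, we have $c_\lambda=0$ for $\lambda\geq0$. Summing the squares over $\lambda$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:basis}
The space $\cK$ is finite dimensional and is contained in $H^1_{\eps_0}$. It has a basis of resonances and eigenfunctions as in \eqref{eq:basis}.
\end{lemma}

\begin{proof}
Let $u\in\cK$. Lemma~\ref{lem:ode} with $\alpha=0$ and $\beta=\eps_0$ gives $\|\chi_+u\|_{L^2_{\eps_0}}\les\|u\|$. By \eqref{eq:W} it follows that $\|Wu\|_{L^2_{\eps_0}}\les\|u\|$. As $u=-\cR_0(0)Wu$, Lemma~\ref{lem:free} gives $\|u\|_{H^1_{\eps_0}}\les\|u\|$. The unit ball of $\cK$ is then compact by Lemma~\ref{lem:schatten}, so $\cK$ is finite dimensional.

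Let $\mu(u)=\sup\{\alpha\geq0:e^{\alpha s}u\in L^2\}$, so that $\mu(u)\geq\eps_0$. Suppose that $\mu=\mu(u)\leq\frac12$. Apply Lemma~\ref{lem:ode} with $\alpha$ slightly below $\mu$ and $\beta$ slightly above $\mu$. By the definition of $\mu(u)$, the terms that decay more slowly than $e^{-\mu s}$ are absent, and the term with rate $\mu$ is present. Thus
$$
u=\chi_+e^{-\mu s}\phi+y,\qquad 0\neq\phi\in\ker(B+\mu),\qquad e^{\beta s}y\in L^2 .
$$
Only finitely many values $\mu\leq\frac12$ occur. For each of them, $u\mapsto\phi$ extends to a linear map on $\{u\in\cK:\mu(u)\geq\mu\}$ whose kernel is $\{u:\mu(u)>\mu\}$. Choose preimages of an orthonormal basis of its range. These are the resonances; vectors $\phi$ belonging to different values of $\mu$ are automatically orthogonal. Complete them by a basis of $\{u:\mu(u)>\frac12\}$ that is orthonormal for $\la\cdot,e^s\cdot\ra$.
\end{proof}

\begin{lemma}\label{lem:count}
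For $0\leq t\leq1$, $N(t)$ is the number of eigenfunctions in this basis plus the number of resonances with $2\mu_j>1-t$. In particular
$$
N(1)=\dim\cK,\qquad\int_0^1N(t)\,dt=\sum_j2\mu_j,
$$
and $N(0^+)-N(0)$ is the number of resonances with $\mu_j=\frac12$.
\end{lemma}

\begin{proof}
Relate $\psi$ and $u$ by $\psi(x)=r^{-\frac{d-1}2}u(\log r,\theta)$. By \eqref{eq:cyl}, $\cD u=0$ if and only if $D_A\psi=0$ on $\R^d\setminus\{0\}$. Moreover,
\begin{equation}\label{eq:norms}
\int_{\R^d}|\psi|^2r^{-t}\,dx=\|e^{(1-t)s/2}u\|^2 .
\end{equation}
If $u\in\cK$, then $r^{-1/2}\psi\in L^2(\R^d)$, and so $\rho^{-1}\int_{|x|<\rho}|\psi|\,dx\les\rho^{(d-1)/2}$. This tends to zero with $\rho$. Cutting off test functions near the origin, we conclude that $D_A\psi=0$ on all of $\R^d$.

Conversely, a solution counted by $N(1)$ is in $H^1_{loc}$ by elliptic regularity. Hence $r^{-1/2}\psi\in L^2(\R^d)$ and $u\in\cK$. The count now follows from \eqref{eq:norms}, \eqref{eq:basis} and the linear independence of the non-zero $\phi_j$.
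\end{proof}

\section{Abelian Fields in Dimensions Four and Two}\label{sec:ab}

For the fields in Theorems~\ref{thm:4d} and \ref{thm:2d}, the operators $B_0$ and $b$ split into finite blocks. The vacuum energy can then be read off from the eigenvalues.

\begin{lemma}\label{lem:block}
Suppose that $L^2(S^{d-1})$ is an orthogonal sum of finite dimensional spaces that are invariant under $B_0$ and $b$. On each of them let $e(\lambda)=\Tr|B_0+\lambda b|$, and let $e^{[d]}$ be the Taylor polynomial of $e$ of degree $d$ at $\lambda=0$. Then
$$
\cE(a)=-\frac12\sum_{\rm blocks}\big(e(1)-e^{[d]}(1)\big).
$$
\end{lemma}

\begin{proof}
The majorant in the proof of Proposition~\ref{prop:reg} bounds the sum of the absolute values of the contributions of all eigenvalues. We may therefore integrate \eqref{eq:E} block by block. On one block, the formula $\int_\R\log\frac{\beta^2+\xi^2}{\beta_0^2+\xi^2}\,d\xi=2\pi(|\beta|-|\beta_0|)$ gives
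$$
\frac1{2\pi}\int_\R\log\big|\det\big(1+\lambda b(B_0-i\xi)^{-1}\big)\big|\,d\xi=\frac12\big(e(\lambda)-e(0)\big).
$$
Replacing $\det$ by $\detd$ adds to the integrand a polynomial of degree $d$ in $\lambda$, with coefficients that are $O(\la\xi\ra^{-2})$. Since $B_0$ is invertible, the resulting integral is $O(\lambda^{d+1})$ as $\lambda\to0$. It therefore equals $\frac12(e(\lambda)-e^{[d]}(\lambda))$.
\end{proof}

In even dimensions $B_0$ and $b$ preserve chirality, while $\sigma$ exchanges the two chiralities and reverses the signs of $B_0$ and $b$. The two chiralities thus contribute equally to $\cE(a)$.

\begin{proof}[Proof of \eqref{eq:kappa} and of the value of $\ell$ in Theorem~\ref{thm:4d}]
The block decomposition below is standard, see \cite{ES,F07}. Work in the chirality where $\gamma_1\gamma_2\gamma_3\gamma_4=-1$. There
$$
\gamma_2\gamma_3=\gamma_1\gamma_4=i\tau_1,\qquad\gamma_3\gamma_1=\gamma_2\gamma_4=i\tau_2,\qquad\gamma_1\gamma_2=\gamma_3\gamma_4=i\tau_3,
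$$
with Pauli matrices $\tau_j$. Let $L_{jk}=-i(x_j\partial_k-x_k\partial_j)$ and $L=\frac12(L_{23}+L_{14},\,L_{31}+L_{24},\,L_{12}+L_{34})$. Since $b=i\sum_{j<k}\gamma_j\gamma_k(\theta_ja_k-\theta_ka_j)$, substituting $a=\nu(-\theta_2,\theta_1,-\theta_4,\theta_3)$ gives
$$
B=B(\nu)=\tfrac32+2\tau\cdot L-\nu\tau_3 .
$$
Under $L$, the spherical harmonics of degree $n-1$ form $n$ copies of the representation of spin $(n-1)/2$. Split each copy, tensored with $\mathbb C^2$, according to the value $k$ of $2L_3+\tau_3$. The values $k=\pm n$ give the scalar blocks $n+\frac12\mp\nu$. Each $k\in I_n$ gives the block
\begin{equation}\label{eq:block}
\frac12+\begin{pmatrix}k-\nu&c\\c&\nu-k\end{pmatrix},\qquad c=\sqrt{n^2-k^2}\geq2 .
\end{equation}
Its eigenvalues are $\frac12\pm\rho_{n,k}$, where $\rho_{n,k}=\sqrt{n^2-2k\nu+\nu^2}\geq c$. The sum of their absolute values is $2\rho_{n,k}$.

For $|\nu|<n$ we have $\rho_{n,k}=n\sum_jC_j(k/n)(\nu/n)^j$, where the polynomial $C_j$ has the parity of $j$, $C_0=1$, and
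$$
C_2=\tfrac12(1-x^2),\qquad C_4=-\tfrac18(1-6x^2+5x^4),\qquad C_6=\tfrac1{16}(1-15x^2+35x^4-21x^6).
$$
Evaluating the power sums over $k\in I_n$ gives
\begin{multline}\label{eq:taylor}
n\sum_{k\in I_n}\rho_{n,k}=n^2(n-1)+\frac{\nu^2}3\Big(n-\frac1n\Big)-\frac{\nu^4}3\Big(\frac1{n^3}-\frac1{n^5}\Big)\\
-\frac{\nu^6}3\Big(\frac1{n^5}-\frac7{n^7}+\frac6{n^9}\Big)+O\Big(\frac{\nu^8}{n^5}\Big),
\end{multline}
uniformly for $|\nu|\leq n/2$ by Cauchy's estimates. Lemma~\ref{lem:block} now yields
\begin{equation}\label{eq:EHopf}
\cE(a)=-2\sum_{n\geq2}s_n(\nu)-2\sum_{n\geq1}n\big(\nu-n-\tfrac12\big)_+ .
\end{equation}

It remains to find $\cK$. The argument is a version of the vanishing theorem in \cite[Section V]{F07}. Let $\nu(s)=e^{2s}p(e^s)$. The equation $\cD u=0$ reads $u'=B(\nu(s))u$ in our chirality. In the other one it reads $u'=-B(\nu(s))u$, after multiplication by $\sigma$. On a block \eqref{eq:block}, a solution $u=(u_1,u_2)$ satisfies
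$$
\pm\partial_s\re(u_1\bar u_2)=\re(u_1\bar u_2)+c|u|^2\geq\tfrac32|u|^2 .
$$
If $u\in H^1$, integration over $\R$ shows that $u=0$.

On the scalar blocks, recall that $\nu(s)$ tends to $0$ at $-\infty$ and to $\nu$ at $+\infty$, exponentially fast. The only square integrable solutions are $\exp\int_0^s(n+\frac12-\nu(t))\,dt$ with $n+\frac12<\nu$. They have multiplicity $n$ and decay like $e^{-(\nu-n-\frac12)s}$. Therefore
$$
\int_0^1N(t)\,dt=\sum_{n\geq1}n\min\big(1,(2\nu-2n-1)_+\big).
$$
Adding this to \eqref{eq:EHopf} gives \eqref{eq:kappa}. The decay rate $\frac12$ occurs exactly when $n=\nu-1$, which gives $\ell$.
\end{proof}

To estimate $\kappa(\nu)$ we rewrite the sums $s_n$. We set $s_1=0$, in agreement with $I_1=\emptyset$.

\begin{lemma}\label{lem:sn}
For $n\geq1$ and $\nu>0$,
\begin{equation}\label{eq:sn}
s_n=\frac{\nu^4}3\Big(\frac1{n^3}-\frac1{n^5}\Big)-n(\nu-n)_+-\frac{n(\nu-n)_+^3}{3\nu}-\Big(ne_n-\frac{\nu^2}{3n}\Big),
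\end{equation}
where $0\leq e_n\leq\frac12\sqrt\nu$. Furthermore,
\begin{gather}
0\leq ne_n-\frac{\nu^2}{3n}\leq\frac{\nu^4}{3n(n^2-\nu^2)}\qquad\text{if }n>\nu,\label{eq:en}\\
s_n\geq-\frac{\nu^4}{3n^5}\Big(1+\frac{\nu^2n^2}{n^2-\nu^2}\Big)\qquad\text{if }n>\nu,\label{eq:tail}\\
s_n\geq-\frac{(n^2-1)(n^2-4)}{15n^5}\,\nu^4\qquad\text{for all }n.\label{eq:head}
\end{gather}
\end{lemma}

\begin{proof}
Let $\rho_j=((n-\nu)^2+4\nu j)^{1/2}$ for $0\leq j\leq n$. The values with $0<j<n$ are the numbers $\rho_{n,k}$, $k\in I_n$. Let $d_j=\rho_{j+1}-\rho_j$ and $e_n=\frac1{24\nu}\sum_{j<n}d_j^3$. Summing the identity
$$
\frac{\rho_j+\rho_{j+1}}2=\frac{\rho_{j+1}^3-\rho_j^3}{6\nu}-\frac{d_j^3}{24\nu}
$$
over $j<n$, we obtain
$$
\sum_{k\in I_n}\rho_{n,k}+\max(n,\nu)=n^2+\frac{\nu^2}3-\frac{(\nu-n)_+^3}{3\nu}-e_n .
$$
This is \eqref{eq:sn}. From $d_j\leq2\sqrt\nu(\sqrt{j+1}-\sqrt j)$ we get $e_n\leq\frac13\sqrt\nu\,(1+\frac18\zeta(\frac32))\leq\frac12\sqrt\nu$.

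Let $n>\nu$. Then $\sum d_j=2\nu$, so $e_n\geq\nu^2/(3n^2)$ by Jensen's inequality. Also $d_j=4\nu/(\rho_j+\rho_{j+1})$, which gives $d_j^3\leq4\nu^2(\rho_j^{-1}-\rho_{j+1}^{-1})$ and hence $e_n\leq\nu^2/(3(n^2-\nu^2))$. This proves \eqref{eq:en}, and \eqref{eq:tail} follows from \eqref{eq:sn}.

Finally, with $x=k/n$, the number $\rho_{n,k}$ is the length of the vector $(n-\nu x,\nu\sqrt{1-x^2})$. By the triangle inequality,
$$
\frac{\rho_{n,k}+\rho_{n,-k}}2\geq\sqrt{n^2+\nu^2(1-x^2)}\geq n+\frac{\nu^2(1-x^2)}{2n}-\frac{\nu^4(1-x^2)^2}{8n^3}.
$$
The sums of $1-x^2$ and $(1-x^2)^2$ over $k\in I_n$ are $\frac23(n-n^{-1})$ and $\frac8{15}(n-n^{-3})$. This gives \eqref{eq:head}.
\end{proof}

\begin{proof}[Proof of parts i)--iv) of Theorem~\ref{thm:4d}]
Part ii) follows from \eqref{eq:taylor}. Let $Q=-\kappa(\nu)/2$. By \eqref{eq:kappa} and \eqref{eq:sn},
\begin{equation}\label{eq:Q}
Q=\frac{\zeta(3)-\zeta(5)}3\nu^4-\sum_{n\geq1}\frac{n(\nu-n)_+^3}{3\nu}-\int_0^\nu\lfloor x\rfloor\,dx-\sum_{n\geq1}\Big(ne_n-\frac{\nu^2}{3n}\Big).
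\end{equation}
As $\nu\to\infty$, the first sum is $\nu^4/60+O(\nu^3)$. The last sum is $O(\nu^{5/2})$, by $e_n\leq\frac12\sqrt\nu$ for $n\leq2\nu$ and by \eqref{eq:en} for $n>2\nu$. This proves iii).

For iv), let $\nu=1$. Then $s_2=2\sqrt5-\frac{143}{32}>0.0033$ and $s_3=6(\sqrt2+\sqrt3)-18-\frac89+\frac8{729}>-0.0004$. By \eqref{eq:tail}, $\sum_{n\geq4}s_n\geq-\sum_{n\geq4}n^{-5}>-0.0016$. Hence $Q>0$.

For i) we must show that $Q+\nu^2/4>0$. First let $\nu\leq5$. By \eqref{eq:head}, $s_3+\dots+s_6\geq-0.0431\nu^4$. By \eqref{eq:tail}, $\sum_{n\geq7}s_n\geq-18\nu^4\sum_{n\geq7}n^{-5}\geq-0.0025\nu^4$. Since $s_2=2\sqrt{4+\nu^2}-4-\frac{\nu^2}2+\frac{\nu^4}{32}$, we obtain
$$
Q+\frac{\nu^2}4\geq2\sqrt{4+\nu^2}-4+\sum_{n\geq1}n(\nu-n-1)_+-\frac{\nu^2}4-0.015\nu^4 .
$$
Between consecutive points of $\nu=0,2,3,4,5$, the right side is a concave function of $\nu^2$. It vanishes at $\nu=0$, and at the other four points it exceeds $0.4$, $0.7$, $1.1$ and $1.1$. It is therefore positive on $(0,5]$.

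Now let $\nu\geq5$, $n_0=\lceil\nu\rceil$ and $H=\sum_{n\leq n_0}\frac1n$. The function $h(x)=(\nu-x)_+^3$ is convex, so $h(n)\leq\int h(x)(1-|x-n|)_+\,dx$. Multiplying by $n$ and summing gives $\sum_{n\geq1}nh(n)\leq\int_0^\infty xh(x)\,dx=\nu^5/20$. By Lemma~\ref{lem:sn},
\begin{align*}
\sum_{n\leq n_0}\Big(ne_n-\frac{\nu^2}{3n}\Big)&\leq\frac{\sqrt\nu\,(\nu+1)(\nu+2)}4-\frac{\nu^2H}3,\\
\sum_{n>n_0}\Big(ne_n-\frac{\nu^2}{3n}\Big)&\leq\frac{\nu^2}6\sum_{j\geq1}\frac\nu{j(\nu+j)}\leq\frac{\nu^2H}6 .
\end{align*}
Insert these bounds in \eqref{eq:Q}, and use $\int_0^\nu\lfloor x\rfloor\,dx\leq\nu^2/2$ and $H\geq\frac32$. Since $\frac13(\zeta(3)-\zeta(5))-\frac1{60}>0.038$, we arrive at
$$
Q+\frac{\nu^2}4\geq0.038\nu^4-\frac{\sqrt\nu\,(\nu+1)(\nu+2)}4 .
$$
The right side is positive at $\nu=5$, and its quotient by $\nu^4$ is increasing. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
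With $\gamma_1=\tau_1$ and $\gamma_2=\tau_2$ we have $B=\frac12+\tau_3(L_{12}-\Phi)$. Its eigenvalues in the chirality $\tau_3=1$ are $k+\frac12-\Phi$, $k\in\mathbb Z$. By Lemma~\ref{lem:block},
$$
\cE(a)=-2\sum_{k\geq0}\big(\Phi-k-\tfrac12\big)_+ .
$$

We count solutions as Aharonov and Casher did in \cite{AC}. Let $z=x_1+ix_2$. The difference $A-\Phi(-x_2,x_1)/\la x\ra^2$ is $O(\la x\ra^{-1-\delta})$, so its Cauchy transform is bounded. Hence the equation $\partial_{\bar z}h=\frac i2(A_1+iA_2)$ has a solution $h=-\Phi\log\la x\ra+O(1)$. The solutions of $D_A\psi=0$ are $\psi=(e^hf_1,e^{-\bar h}\bar f_2)$ with $f_1,f_2$ entire. Such a solution is counted by $N(t)$ exactly when $f_2=0$ and $f_1$ is a combination of the monomials $z^k$ with $2k+2-2\Phi<t$. Thus $N(0^+)-N(0)$ has the stated value, and
$$
\kappa=\cE(a)+\sum_{k\geq0}\min\big(1,(2\Phi-2k-1)_+\big)=-2\sum_{k\geq1}(\Phi-k)_+=\lfloor\Phi\rfloor+\{\Phi\}^2-\Phi^2 .
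$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{Adler} S. L. Adler, \emph{Massless, Euclidean quantum electrodynamics on the 5-dimensional unit hypersphere}, Phys. Rev. D 6 (1972), 3445.

\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963), 121--239.

\bibitem{AC} Y. Aharonov and A. Casher, \emph{Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field}, Phys. Rev. A 19 (1979), 2461--2462.

\bibitem{AHRS} N. Ahmadiniaz, A. Huet, A. Raya and C. Schubert, \emph{Full mass range analysis of the QED effective action for an $O(2)\times O(3)$ symmetric field}, Phys. Rev. D 87 (2013); arXiv:1305.1606.

\bibitem{BMW} R. Bauerschmidt, S. Mason and C. Webb, \emph{Twisted Dirac operators and fractional correlations of the massless sine-Gordon model}, preprint, 2025.

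\bibitem{BKW} V. Borokhov, A. Kapustin and X. Wu, \emph{Topological disorder operators in three-dimensional conformal field theory}, J. High Energy Phys. 11 (2002), 049.

\bibitem{Carey} A. Carey, F. Gesztesy, G. Levitina, R. Nichols, F. Sukochev and D. Zanin, \emph{The limiting absorption principle for massless Dirac operators, properties of spectral shift functions, and an application to the Witten index of non-Fredholm operators}, arXiv:2105.03024.

\bibitem{Carron} G. Carron, \emph{Le saut en z\'ero de la fonction de d\'ecalage spectral}, J. Funct. Anal. 212 (2004), 222--260.

\bibitem{DHLM} G. V. Dunne, J. Hur, C. Lee and H. Min, \emph{Precise quark mass dependence of the instanton determinant}, Phys. Rev. Lett. 94 (2005), 072001.

\bibitem{ES} L. Erd\H os and J. P. Solovej, \emph{The kernel of Dirac operators on $S^3$ and $\R^3$}, Rev. Math. Phys. 13 (2001), 1247--1280.

\bibitem{F00a} M. P. Fry, \emph{Chiral limit of the two-dimensional fermionic determinant in a general magnetic field}, J. Math. Phys. 41 (2000); arXiv:hep-th/9911131.

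\bibitem{F00b} M. P. Fry, \emph{Mass zeros in the one-loop effective actions of QED in 1+1 and 3+1 dimensions}, Phys. Rev. D 62 (2000); arXiv:hep-th/0010008.

\bibitem{F01} M. P. Fry, \emph{Fermion determinants}, arXiv:hep-th/0111244.

\bibitem{F07} M. P. Fry, \emph{Evidence for mass zeros of the fermionic determinant in four-dimensional quantum electrodynamics}, Phys. Rev. D 75 (2007), 065002; extended version arXiv:hep-th/0612218.

\bibitem{F10} M. P. Fry, \emph{Nonperturbative results for the mass dependence of the QED fermion determinant}, Phys. Rev. D 81 (2010); arXiv:1005.4849.

\bibitem{GLL} W. R. Green, C. Lane and B. Lyons, \emph{Dispersive estimates for Dirac operators in dimension four with obstructions at threshold energies}, preprint, 2025.

\bibitem{tH} G. 't Hooft, \emph{Computation of the quantum effects due to a four-dimensional pseudoparticle}, Phys. Rev. D 14 (1976), 3432--3450.

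\bibitem{JN} A. Jensen and G. Nenciu, \emph{A unified approach to resolvent expansions at thresholds}, Rev. Math. Phys. 13 (2001), 717--754.

\bibitem{JNW} X. Jia, F. Nicoleau and X. P. Wang, \emph{A new Levinson's theorem for potentials with critical decay}, Ann. Henri Poincar\'e 13 (2012), 41--84.

\bibitem{Kov} H. Kova\v r\'ik, \emph{Spectral properties and time decay of the wave functions of Pauli and Dirac operators in dimension two}, arXiv:2103.08262.

\bibitem{MM} J. M\"uller and W. M\"uller, \emph{Regularized determinants of Laplace type operators, analytic surgery and relative determinants}, Duke Math. J. 133 (2006); arXiv:math/0411634.

\bibitem{SS} E. Seiler and B. Simon, \emph{Bounds in the Yukawa$_2$ quantum field theory: upper bound on the pressure, Hamiltonian bound and linear lower bound}, Comm. Math. Phys. 45 (1975), 99--114.

\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, second edition, American Mathematical Society, 2005.

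\end{thebibliography}

\end{document}
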